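\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\IE}{\mathcal{I}}
\newcommand{\LE}{\mathcal{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[Regularity of Lozin transforms]{Castelnuovo--Mumford regularity of Lozin transforms via three stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B\i y\i ko\u{g}lu and Civan that Lozin's transformation adds one to the regularity of a graph. The proof holds over every field and treats all Lozin transforms at once. Its only tools are the Mayer--Vietoris sequence and the acyclicity of cones.
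\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of a graph has both an algebraic and a topological meaning. It controls the degrees of the syzygies of the edge ideal, and it records the highest dimension in which an induced subcomplex of the independence complex has homology. Katzman~\cite{MK} showed that it is at least the induced matching number, so it is natural to ask which graph operations change the two invariants in the same way.

Lozin~\cite{VVL} introduced an operation that stretches a vertex into a path on four vertices and shares out its neighbors between the two ends of the path (see Section~\ref{sec:lozin}). He showed that it adds one to the induced matching number. B\i y\i ko\u{g}lu and Civan found the counterpart for the regularity:

\begin{thm}[{\cite[Theorem 1.1]{BC1}}]\label{thm:main}
Over any field, every Lozin transform $\LE_x(G)$ of a graph $G$ at a vertex $x$ satisfies $\reg(\LE_x(G))=\reg(G)+1$.
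\end{thm}

The proof in~\cite{BC1} moves the neighbors of $x$ to one end of the path, by adding and deleting one edge at a time, and then treats the resulting special transform. It relies on homotopy equivalences for the removal of a vertex~\cite{AE} and of an edge~\cite{MA}. Its longest step is a case analysis, in both directions, showing that the edge moves preserve the regularity~\cite[Proposition 3.2]{BC1}. The theorem appears again in~\cite{BC2}, in the setting of prime graphs. Our comparison is with the argument of~\cite{BC1}, and we know of no shorter one in the literature.

The proof below needs no edge moves, no special transform and neither of the two homotopy equivalences. We regard the transform $L$ as having the vertices of $G$ together with a set $T$ of three new vertices. For any vertex set $W$ of $L$ and any $j>\reg(G)$, we show that the homology groups of the independence complexes satisfy
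\begin{equation*}
\rH_j(L[W])\hookrightarrow \rH_j(L[W\cup T])\cong \rH_{j-1}(G[W\setminus T])=0.
\end{equation*}
This is the upper bound. The isomorphism holds in every degree, which gives the lower bound.

The isomorphism is not new. It is due to Csorba~\cite{PC} for the subdivision of an edge into four, and its form for Lozin transforms is \cite[Proposition 3.4]{BC1}. We prove it by covering the complex with the stars of the three vertices of $T$. This is the star cluster argument by which Barmak~\cite[Sections 3 and 4]{JB} reproved Csorba's theorem, and which Przytycki and Silvero extended in~\cite[Section 6]{PS1} (see also~\cite[Proposition 3.5]{PS2}). Since the regularity is not a homotopy invariant, those results leave open what happens on the sets $W$ that miss part of $T$. Our contribution is the observation that the link of each vertex of $T$ is only one vertex away from an induced subcomplex of the independence complex of $G$, so that the injection above disposes of all such sets together. The device of enlarging a vertex set through the Mayer--Vietoris sequence also occurs in the proof of~\cite[Proposition 3.2]{BC1}.

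Section~\ref{sec:prelim} sets up the notation and proves a standard lemma. Section~\ref{sec:lozin} contains the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix a field $\kk$. All simplicial complexes are finite and contain the empty face, and $\rH_*$ denotes reduced simplicial homology over $\kk$; in particular, $\rH_{-1}(\{\emptyset\})=\kk$. Any two complexes $A$ and $B$ have an exact Mayer--Vietoris sequence
\begin{equation*}
\rH_j(A\cap B)\to \rH_j(A)\oplus\rH_j(B)\to \rH_j(A\cup B)\to \rH_{j-1}(A\cap B)\to\cdots.
\end{equation*}
If $A$ and $B$ are \emph{acyclic}, that is, all their reduced homology vanishes, it gives
\begin{equation}\label{eq:shift}
\rH_j(A\cup B)\cong \rH_{j-1}(A\cap B)\quad\text{for all } j.
\end{equation}
A complex is a \emph{cone} with apex $v$ if adding $v$ to a face always gives a face. Cones are acyclic.

Graphs are finite and simple. For a graph $G=(V,E)$ and $S\subseteq V$, we write $G[S]$ for the induced subgraph and $G-S$ for $G[V\setminus S]$. The set of neighbors of a vertex $v$ is $N_G(v)$, and $N_G[v]:=N_G(v)\cup\{v\}$. The faces of the \emph{independence complex} $\IE(G)$ are the subsets of $V$ that contain no edge, and we abbreviate $\rH_j(\IE(G))$ to $\rH_j(G)$. The \emph{star}
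\begin{equation*}
\st(v):=\{F\in\IE(G)\colon F\cap N_G(v)=\emptyset\}
\end{equation*}
is a cone with apex $v$, and it includes every face that contains $v$.

As in~\cite{BC1}, the \emph{regularity} of $G$ is
\begin{equation*}
\reg(G):=\max\{j\colon \rH_{j-1}(G[S])\neq 0\text{ for some }S\subseteq V\}.
\end{equation*}
By Hochster's formula, this is the regularity of the quotient of the polynomial ring $\kk[V]$ by the edge ideal of $G$. Thus $\reg(G)\leq r$ means that $\rH_j(G[S])=0$ for all $j\geq r$ and all $S\subseteq V$. In particular, passing to an induced subgraph cannot increase the regularity.

The following lemma is standard (compare~\cite[Section 2]{BC1}).

\begin{lem}\label{lem:vertex}
Let $v$ be a vertex of a graph $G=(V,E)$.
\begin{itemize}
\item[(i)] $\reg(G)\leq\reg(G-v)+1$.
\item[(ii)] If $j\geq\reg(G-N_G[v])$, then $\rH_j(G[W])\to\rH_j(G[W\cup\{v\}])$ is injective for every $W\subseteq V$.
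\end{itemize}
\end{lem}

\begin{proof}
Let $W\subseteq V\setminus\{v\}$ and put $U:=W\setminus N_G(v)$. The complex $\IE(G[W\cup\{v\}])$ is the union of $\IE(G[W])$ and the star of $v$, and these meet in $\IE(G[U])$. Hence the sequence
\begin{equation*}
\rH_j(G[U])\to\rH_j(G[W])\to\rH_j(G[W\cup\{v\}])\to\rH_{j-1}(G[U])
\end{equation*}
is exact. If $j\geq\reg(G-v)+1$, then the second and fourth terms vanish, and so does the third. This proves (i). If $j\geq\reg(G-N_G[v])$, then the first term vanishes. This proves (ii), which is trivial for sets containing $v$.
\end{proof}

\section{Regularity of Lozin transforms}\label{sec:lozin}

Let $x$ be a vertex of $G=(V,E)$, and split $N_G(x)$ into two parts $Y$ and $Z$, either of which may be empty. The \emph{Lozin transform} $L=\LE_x(G)$ is obtained by replacing $x$ with a path $y-a-b-z$, joining $y$ to every vertex of $Y$, and joining $z$ to every vertex of $Z$.

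We keep the name $x$ for the end vertex $z$. Then $L$ arises from $G$ by removing the edges between $x$ and $Y$ and adding a set $T:=\{y,a,b\}$ of new vertices with
\begin{equation}\label{eq:nbrs}
N_L(y)=Y\cup\{a\},\qquad N_L(a)=\{y,b\},\qquad N_L(b)=\{a,x\}.
\end{equation}

We first apply Barmak's covering to the induced subgraphs that contain $T$.

\begin{prop}\label{prop:stars}
$\rH_j(L[S\cup T])\cong\rH_{j-1}(G[S])$ for every $S\subseteq V$ and every $j$.
\end{prop}

\begin{proof}
Take stars in $\IE(L[S\cup T])$, and put $A:=\st(a)$ and $B:=\st(y)\cup\st(b)$. A face outside $A$ contains $y$ or $b$, so $A\cup B=\IE(L[S\cup T])$.

By~\eqref{eq:nbrs}, a face lies in $A\cap B$ exactly when it avoids $T$ and also avoids at least one of $Y$ and $\{x\}$. The latter condition says that it contains none of the removed edges. Hence $A\cap B=\IE(G[S])$.

The three stars are cones. So is $\st(y)\cap\st(b)$, with apex $y$, because $y$ and $b$ are not adjacent. Thus $A$ is acyclic, and $B$ is acyclic by~\eqref{eq:shift}. Now apply~\eqref{eq:shift} to $A$ and $B$.
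\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $r:=\reg(G)$. Proposition~\ref{prop:stars}, applied to a set $S$ with $\rH_{r-1}(G[S])\neq0$, gives $\reg(L)\geq r+1$.

For the other inequality, we read off from~\eqref{eq:nbrs} that
\begin{align*}
(L-N_L[y])-b&=G-Y,\\
(L-N_L[a])-x&=G-x,\\
(L-N_L[b])-y&=G-x,
\end{align*}
since every removed edge has one end at $x$ and the other in $Y$. By Lemma~\ref{lem:vertex}(i), it follows that $\reg(L-N_L[v])\leq r+1$ for each $v\in T$. Let $j\geq r+1$ and let $W$ be any set of vertices of $L$. Adding $y$, $a$ and $b$ to $W$ in turn, we obtain from Lemma~\ref{lem:vertex}(ii) and Proposition~\ref{prop:stars} that
\begin{equation*}
\rH_j(L[W])\hookrightarrow\rH_j(L[W\cup T])\cong\rH_{j-1}(G[W\setminus T])=0.
\end{equation*}
Therefore $\reg(L)\leq r+1$.
\end{proof}

When $Y$ is a single vertex $u$, the transformation replaces the edge $ux$ by the path $u-y-a-b-x$. We thus recover the following special case.

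\begin{cor}[\cite{BC1}]
Subdividing an edge of a graph by three new vertices raises the regularity by exactly one.
\end{cor}

\begin{thebibliography}{99}

\bibitem{MA} M. Adamaszek, \emph{Splittings of independence complexes and the powers of cycles}, J. Combin. Theory Ser. A \textbf{119} (2012), 1031--1047.

\bibitem{JB} J. A. Barmak, \emph{Star clusters in independence complexes of graphs}, Adv. Math. \textbf{241} (2013), 33--57; arXiv:1007.0418.

\bibitem{BC1} T. B\i y\i ko\u{g}lu and Y. Civan, \emph{Bounding Castelnuovo--Mumford regularity of graphs via Lozin's transformation}, arXiv:1302.3064 (2013).

\bibitem{BC2} T. B\i y\i ko\u{g}lu and Y. Civan, \emph{Castelnuovo--Mumford regularity of graphs}, Combinatorica \textbf{38} (2018), 1353--1383; arXiv:1503.06018.

\bibitem{PC} P. Csorba, \emph{Subdivision yields Alexander duality on independence complexes}, Electron. J. Combin. \textbf{16}(2) (2009), R11.

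\bibitem{AE} A. Engstr\"om, \emph{Complexes of directed trees and independence complexes}, Discrete Math. \textbf{309} (2009), 3299--3309; arXiv:math/0508148.

\bibitem{MK} M. Katzman, \emph{Characteristic-independence of Betti numbers of graph ideals}, J. Combin. Theory Ser. A \textbf{113} (2006), 435--454.

\bibitem{VVL} V. V. Lozin, \emph{On maximum induced matchings in bipartite graphs}, Inform. Process. Lett. \textbf{81} (2002), 7--11.

\bibitem{PS1} J. H. Przytycki and M. Silvero, \emph{Homotopy type of circle graphs complexes motivated by extreme Khovanov homology}, arXiv:1608.03002 (2016).

\bibitem{PS2} J. H. Przytycki and M. Silvero, \emph{Khovanov homology, wedges of spheres and complexity}, arXiv:2305.18648 (2023).

\end{thebibliography}

\end{document}
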